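\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title{A short proof of subgeometric ergodicity\\ for a chain of three rotors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuneo, Eckmann and Poquet proved that a chain of three rotors, driven at its
ends by two heat baths and two constant torques, converges to a unique steady
state at a stretched exponential rate. We give a short proof of their theorem.
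It rests on one exact identity. If $h$ is the energy of the middle rotor, there
is a polynomial $Q$ in the momenta such that the generator maps $Qe^{\beta h}$
to $Re^{\beta h}$, where $R$ does not involve the middle momentum and has a
constant negative average over the middle angle. A Lyapunov function follows
with no change of variables, no cutoff and no partition of phase space. The
argument works for every $\beta$ below the inverse of the higher temperature.
\end{abstract}

\section{Introduction}

A Hamiltonian chain placed between two heat baths can reach a steady state only
if the energy stored in its bulk finds its way to the ends. For oscillators
whose interaction dominates the pinning, this happens quickly: a steady state
exists \cite{EPR} and is approached exponentially fast \cite{RT,Car}. Under
strong pinning, a site with high energy almost decouples from its neighbours.
Hairer and Mattingly \cite{HM} showed that this can rule out exponential
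convergence, and they treated three such oscillators by averaging.

Fast rotors decouple in the same way. Cuneo, Eckmann and Poquet \cite{CEP}
proved that a chain of three rotors nevertheless relaxes at the rate
$e^{-\lambda\sqrt t}$. Cuneo and Eckmann \cite{CE} obtained this rate for four
rotors without pinning or torques, and Cuneo and Poquet \cite{CP} showed, for
two rotors and one bath, that the exponent $1/2$ cannot be improved. All three
papers correct the fast momentum order by order in a region where it dominates,
and then glue functions adapted to different regions. For damped chains without
noise, explicit Lyapunov functions are constructed in \cite{DLS}, but they do
not carry over to positive temperature. The purpose of this note is to prove
the theorem of \cite{CEP} by a direct computation, valid on the whole phase
space.

Let $\bbT=\bbR/2\pi\mathbb Z$. A state of the chain is a point $x=(q,p)$ of
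$\Omega=\bbT^3\times\bbR^3$, and its energy is
\[
H=\sum_{i=1}^3\Big(\frac{p_i^2}2+U_i(q_i)\Big)+\sum_b W_b(q_2-q_b),
\]
where the potentials $U_i,W_b:\bbT\to\bbR$ are smooth. Here and below, $b$ runs
over $\{1,3\}$. Let $u_i$ and $w_b$ be the derivatives of $U_i$ and $W_b$. When
arguments are omitted, they are $q_i$ and $q_2-q_b$ respectively. Given
temperatures $T_b>0$, frictions $\gamma_b>0$, torques $\tau_b\in\bbR$ and
independent Brownian motions $B^b$, the dynamics is
\begin{equation}\label{e:sde}
\begin{aligned}
\dd q_i&=p_i\,\dd t, \qquad i=1,2,3,\\
\dd p_2&=-(u_2+w_1+w_3)\,\dd t,\\
\dd p_b&=(w_b+\tau_b-u_b-\gamma_bp_b)\,\dd t+\sqrt{2\gamma_bT_b}\,\dd B^b_t .
\end{aligned}
\end{equation}
The drift is globally Lipschitz, so \eqref{e:sde} defines a non-explosive strong
Markov process $X_t$. We write $P^t$ for its transition kernel and $L$ for its
generator.

\begin{assumption}\label{a:nondeg}
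For some $b\in\{1,3\}$, the derivatives $w_b^{(k)}$, $k\ge1$, have no common
zero on $\bbT$.
\end{assumption}

For a signed measure $\mu$ and a weight $f>0$, set
$\|\mu\|_f=\sup_{|g|\le f}\int g\,\dd\mu$.

\begin{theorem}\label{t:main}
Let Assumption~\ref{a:nondeg} hold.
\begin{enumerate}
\item[(i)] $P^t(x,\dd y)=\varrho_t(x,y)\,\dd y$, with
$\varrho\in C^\infty((0,\infty)\times\Omega\times\Omega)$.
\item[(ii)] There is exactly one invariant probability measure $\pi$, and it has
a smooth density.
\item[(iii)] Whenever $0\le\theta<\beta<1/\max(T_1,T_3)$, there are
$C,\lambda>0$ such that
\[
\|P^t(x,\cdot)-\pi\|_{e^{\theta H}}\le C(1+p_2^2)\,e^{\beta H(x)}e^{-\lambda\sqrt t}
\qquad(t\ge0,\ x\in\Omega).
\]
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.3]{CEP}, where (iii) is stated for sufficiently small
$\beta$. The explicit range is the one found for four rotors in \cite{CE}.

The difficulty lies in finding a Lyapunov function. In \cite[\S\S3--4]{CEP},
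repeated averaging produces a variable $\tilde p_2$, expanded in negative powers
of $p_2$, and the Lyapunov function contains $\exp(\beta\tilde p_2^{\,2}/2)$.
The corrections grow polynomially in $p_1,p_3$ and sit in the exponent. They
must therefore be cut off outside a region
$|p_2|\gtrsim(p_1^2+p_3^2)^k$, and three regions have to be examined.

We leave the exponent untouched and put the corrections in front of it. With $h$
the energy of the middle rotor, our Lyapunov function is
\[
V=e^{\beta H}+\mathrm{const}\cdot\Big(Q+\frac{p_2Z}{1+p_2^2}\Big)e^{\beta h}
+\mathrm{const},
\]
where $Q=p_2^2+\cdots$ and $Z$ are polynomials in the momenta. This has two
advantages. The equation for $Q$ is linear and is solved exactly, so there is no
asymptotic expansion to keep track of. Moreover, any polynomial in $p_1,p_3$
times $e^{\beta h}$ is bounded by a multiple of $e^{\beta H}$ on all of
$\Omega$, so nothing has to be cut off.

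\begin{remark}
The overall strategy is that of \cite{CEP}: add to $e^{\beta H}$ a term of size
$p_2^2e^{\beta p_2^2/2}$, and apply the criterion of \cite{DFG}. The use of a
central energy that includes the interaction potentials appears in \cite{CE}.
Correcting a test function rather than a variable is the classical perturbed
test function method \cite{Kus}, and it is applied to powers of the energy in
\cite{HM}. Our contribution is the exact identity of Lemma~\ref{l:identity} and
the global construction it allows. No result of \cite{CEP,CE,CP} is used in the
proof.
\end{remark}

In \S\ref{s:erg} we reduce the theorem to two propositions. The identity is
proved in \S\ref{s:middle} and turned into a Lyapunov function in
\S\ref{s:lyap}. Smoothness and irreducibility are checked in \S\ref{s:irr}.

\section{Ergodicity from a drift condition}\label{s:erg}

Let $m$ be the Lebesgue measure on $\Omega$. The skeleton $P^1$ is
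\emph{$m$-irreducible} if $\sum_{n\ge1}P^n(x,B)>0$ for every $x$ and every Borel
set $B$ with $m(B)>0$. A set $K$ is \emph{petite} if, for some probability
measure $a$ on $[0,\infty)$, the measures $\int P^t(x,\cdot)\,a(\dd t)$,
$x\in K$, all dominate one non-zero measure. We use the same general criterion
as \cite{CEP}. It is \cite[Theorems 3.2 and 3.4]{DFG}, with powers as Young
functions.

\begin{theorem}[Douc, Fort and Guillin]\label{t:dfg}
Suppose that $P^1$ is $m$-irreducible. Let $V:\Omega\to[1,\infty)$ be smooth,
and let $\varphi:[1,\infty)\to(0,\infty)$ be increasing, concave and
differentiable, with derivative tending to $0$ at infinity. Suppose that
\begin{equation}\label{e:drift}
LV\le-\varphi(V)+C\ind_K
\end{equation}
for a constant $C$ and a compact petite set $K$. Then there is a unique
invariant probability measure $\pi$, and for each $z\in(0,1)$ there is $C_z$
such that
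\[
\|P^t(x,\cdot)-\pi\|_{\varphi(V)^z}\le C_z\,V(x)\,\varphi(y(t))^{z-1}
\qquad(t\ge0,\ x\in\Omega),
\]
where $y$ solves $\dot y=\varphi(y)$, $y(0)=1$.
\end{theorem}

Its hypotheses are supplied by the next two propositions.
Assumption~\ref{a:nondeg} is in force from now on, and $C$ denotes a positive
constant that may change from line to line.

\begin{proposition}\label{p:lyap}
Let $0<\beta<1/\max(T_1,T_3)$. There is a smooth function $V$ with
\begin{equation}\label{e:Vbounds}
1+\tfrac12e^{\beta H}\le V\le C(1+p_2^2)e^{\beta H}
\end{equation}
that satisfies \eqref{e:drift} with a compact set $K$ and
$\varphi(s)=cs/(2+\log s)$, for some $c>0$.
\end{proposition}

\begin{proposition}\label{p:irr}
Statement (i) of Theorem~\ref{t:main} holds, and every invariant probability
measure has a smooth density. The skeleton $P^1$ is $m$-irreducible, and compact
sets are petite.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
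The derivative of $\varphi$ is $c(1+\log s)/(2+\log s)^2$, which decreases to
$0$ on $[1,\infty)$. So Theorem~\ref{t:dfg} applies, and (i) and (ii) follow.
Solving for $y$ gives $2+\log y(t)=\sqrt{4+2ct}$, whence
$e^{\sqrt{ct}}\le C\varphi(y(t))$. Take $z\in(\theta/\beta,1)$. By
\eqref{e:Vbounds},
\[
e^{\theta H}\le(2V)^{\theta/\beta}\le C\varphi(V)^z .
\]
Theorem~\ref{t:dfg} and the upper bound on $V$ now give (iii), with
$\lambda=(1-z)\sqrt c$.
\end{proof}

\section{An exact identity for the middle rotor}\label{s:middle}

\subsection{Notation}

A prime denotes $\partial_{q_2}$, and
$\avg f=\frac1{2\pi}\int_0^{2\pi}f\,\dd q_2$, so that $\avg{f'}=0$. Adding a
constant to $H$ only affects the constants in our statements, so we assume
$\avg{W_b}=0$. Set
\[
\Phi=U_2+W_1+W_3,\qquad h=\tfrac12p_2^2+\Phi,\qquad S=\sum_bp_bW_b .
\]
The generator is
\[
L=p_2\partial_{q_2}-\Phi'\partial_{p_2}+L_0,\qquad
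L_0=\bar L+\sum_bw_b\partial_{p_b},
\]
where
\[
\bar L=\sum_b\Big(p_b\partial_{q_b}+(\tau_b-u_b-\gamma_bp_b)\partial_{p_b}
+\gamma_bT_b\partial_{p_b}^2\Big)
\]
describes the uncoupled outer rotors and commutes with $\avg{\,\cdot\,}$. We
have $Lh=-\sum_bp_bw_b=-S'$. Since $h$ does not depend on $p_1,p_3$, the only
variables in which $L$ is of second order,
\begin{equation}\label{e:conj}
L(fe^{\beta h})=(Lf-\beta S'f)\,e^{\beta h}
\end{equation}
for every smooth $f$.

Let $\cA$ be the algebra of polynomials in $p_1,p_3$ with coefficients in
$C^\infty(\bbT^3)$. Its elements \emph{do not depend on $p_2$}. It is stable
under $\partial_{q_2}$, $L_0$ and $\avg{\,\cdot\,}$, and every $f\in\cA$ with
$\avg f=0$ has a $q_2$-primitive in $\cA$. Fix $\beta>0$. As
$H-h=\sum_b(p_b^2/2+U_b)$, for each $f\in\cA$
\begin{equation}\label{e:gauss}
fe^{\beta(h-H)}\ \text{ is bounded, and tends uniformly to $0$ as }
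p_1^2+p_3^2\to\infty .
\end{equation}
The symbol $o(\cdot)$ always refers to the limit $|p|\to\infty$ in $\bbR^3$,
uniformly in $q$.

\subsection{The idea}

The function $e^{\beta H}$ has a negative drift except where $p_1,p_3$ are
bounded, and there its drift is at most a multiple of $e^{\beta h}$ (see
\S\ref{s:lyap}). We therefore want a function whose drift is close to a negative
multiple of $e^{\beta h}$. The multiple will be given by the constant
\begin{equation}\label{e:kappa}
\kappa=\beta\sum_b\gamma_b(1-\beta T_b)\avg{W_b^2}.
\end{equation}

\begin{proposition}\label{p:F}
There is a smooth function $F$ on $\Omega$ such that
\[
LF=-\kappa e^{\beta h}+o(e^{\beta H}),\qquad
|F|\le C(1+p_2^2)e^{\beta H},\qquad
\min(F,0)=o(e^{\beta H}).
\]
\end{proposition}

To find $F$, try $f=p_2^2+a_1p_2+a_0$ in \eqref{e:conj}, with $a_0,a_1\in\cA$.
Then $Lf-\beta S'f$ is a quadratic polynomial in $p_2$. Its two leading
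coefficients can be removed by choosing $a_1'$ and $a_0'$, and $\avg{a_0}$ can
then be used to make the average of the last coefficient constant. We now write
down the result and verify it.

\subsection{The identity}

The function
\begin{equation}\label{e:L0S}
L_0S=\sum_b\Big((w_b+\tau_b-u_b-\gamma_bp_b)W_b-p_b^2w_b\Big)
\end{equation}
has zero average, because $W_b$, $w_b$ and $w_bW_b=(W_b^2/2)'$ do. Hence there
is $G\in\cA$ with
\[
G'=-L_0S,\qquad \avg G=-\tfrac12\avg{\Phi^2}.
\]
Define
\[
Q=2h+\beta(p_2S+G)+\tfrac12\beta^2S^2 .
\]

\begin{lemma}\label{l:identity}
We have $L(Qe^{\beta h})=Re^{\beta h}$ on $\Omega$, where $R\in\cA$ and
$\avg R=-\kappa$.
\end{lemma}

\begin{proof}
By \eqref{e:conj}, $R=LQ-\beta S'Q$. Put $\Gamma=\sum_b\gamma_bT_bW_b^2$. Using
$L_0S=-G'$, we compute
\begin{align*}
L(2h)&=-2S',\\
L(p_2S+G)&=p_2^2S'-\Phi'S+L_0G,\\
L(\tfrac12S^2)&=p_2SS'-SG'+\Gamma,\\
S'Q&=p_2^2S'+2\Phi S'+\beta(p_2SS'+S'G)+\tfrac12\beta^2S^2S'.
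\end{align*}
Add these lines with the weights $1,\beta,\beta^2,-\beta$. The terms containing
$p_2$ cancel, and
\begin{equation}\label{e:R}
R=\beta(L_0G-\Phi S')+\beta^2\Gamma
-\Big(2S+\beta\Phi S+\beta^2SG+\tfrac16\beta^3S^3\Big)' .
\end{equation}
Thus $R\in\cA$, and the last term has zero average. It remains to average
$L_0G=\bar LG+\sum_bw_b\partial_{p_b}G$. Since $\partial_{q_b}\Phi=-w_b$, the
choice of $\avg G$ gives
\begin{equation}\label{e:av1}
\avg{\bar LG}=\bar L\avg G=-\tfrac12\sum_bp_b\partial_{q_b}\avg{\Phi^2}
=\avg{\Phi S'}.
\end{equation}
An integration by parts in $q_2$ and \eqref{e:L0S} give
\begin{equation}\label{e:av2}
\avg{w_b\,\partial_{p_b}G}=\avg{W_b\,\partial_{p_b}L_0S}
=-\avg{W_b(\gamma_bW_b+2p_bw_b)}=-\gamma_b\avg{W_b^2}.
\end{equation}
Therefore $\avg R=-\beta\sum_b\gamma_b\avg{W_b^2}+\beta^2\avg\Gamma=-\kappa$.
\end{proof}

\begin{remark}
The averages \eqref{e:av1} and \eqref{e:av2} have counterparts in
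\cite[\S3.5]{CEP}, where $\avg{\Phi^2}$ removes a term of non-zero mean and
$\sum_b\gamma_b\avg{W_b^2}$ emerges as the effective friction constant of the
middle rotor.
\end{remark}

\subsection{Proof of Proposition~\ref{p:F}}

By Lemma~\ref{l:identity}, there is $Z\in\cA$ with $Z'=-\kappa-R$. Set
\[
F=(Q+\psi Z)\,e^{\beta h},\qquad \psi=\frac{p_2}{1+p_2^2}.
\]
From \eqref{e:conj} and $R+Z'=-\kappa$ we get
\[
LF=\Big(-\kappa+(p_2\psi-1)Z'-(\partial_{p_2}\psi)\,\Phi'Z
+\psi\,(L_0Z-\beta S'Z)\Big)e^{\beta h}.
\]
Each of the last three terms in the bracket is an element of $\cA$ times a
bounded function of $p_2$ that vanishes at infinity. If $|p|$ is large, then so
is $|p_2|$ or $p_1^2+p_3^2$. By \eqref{e:gauss}, these terms therefore
contribute $o(e^{\beta H})$, which is the first claim.

The second claim also follows from \eqref{e:gauss}, since $Q+\psi Z$ is a
combination of $p_2^2$, $p_2$, $1$ and $\psi$ with coefficients in $\cA$.

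For the third, complete the square and use $|\psi Z|\le1+Z^2$:
\[
Q+\psi Z=\tfrac12p_2^2+\tfrac12(p_2+\beta S)^2+2\Phi+\beta G+\psi Z
\ge\tfrac12p_2^2-g,
\]
where $g=1+Z^2-2\Phi-\beta G\in\cA$. At points where $F<0$ we thus have
$p_2^2<2g$ and $|F|\le ge^{\beta h}$. By the first inequality, $|p|\to\infty$
along such points forces $p_1^2+p_3^2\to\infty$. The second inequality and
\eqref{e:gauss} then give $Fe^{-\beta H}\to0$. \qed

\section{The Lyapunov function}\label{s:lyap}

\begin{proof}[Proof of Proposition~\ref{p:lyap}]
We have $\kappa>0$, because $\beta T_b<1$ for both $b$ and, by
Assumption~\ref{a:nondeg}, one of the $W_b$ is not constant. Next,
\[
Le^{\beta H}=\beta\sum_b\Big(\gamma_bT_b+\tau_bp_b
-\gamma_b(1-\beta T_b)p_b^2\Big)e^{\beta H}.
\]
This is at most $-e^{\beta H}$ unless $(p_1,p_3)$ lies in a certain bounded set,
on which both the sum and $H-h$ are bounded. Hence, for some $A>0$,
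\[
Le^{\beta H}\le-e^{\beta H}+Ae^{\beta h}\qquad\text{on }\Omega .
\]
Let $V_0=e^{\beta H}+(A/\kappa)F$. By Proposition~\ref{p:F}, there is a compact
set $K$ outside which
\[
LV_0\le-\tfrac12e^{\beta H}\qquad\text{and}\qquad V_0\ge\tfrac12e^{\beta H}.
\]
Let $V=V_0+M$, with the constant $M$ so large that
$V\ge1+\frac12e^{\beta H}$ everywhere. The upper bound in \eqref{e:Vbounds}
follows from that on $F$, as $H$ is bounded below. The lower bound gives
$1+p_2^2\le C(2+\log V)$, so that
\[
\frac V{2+\log V}\le Ce^{\beta H}.
\]
For small $c>0$ we thus have $LV\le-\varphi(V)$ outside $K$. On $K$, the
continuous function $LV+\varphi(V)$ is bounded, and \eqref{e:drift} follows.
\end{proof}

\section{Smooth densities and irreducibility}\label{s:irr}

It remains to prove Proposition~\ref{p:irr}. We follow the bracket computation
and the comparison with equilibrium in \cite[\S5]{CEP}, with one change. We
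reach equilibrium by adjusting the frictions instead of rescaling the noise, so
that Girsanov's theorem applies directly.

\subsection{Smooth densities}

We use H\"ormander's theorem in the following form \cite{Hor,IK}. Consider a
non-explosive diffusion with generator $Y_0+\sum_{j\ge1}Y_j^2$, where the $Y_j$
are smooth vector fields. Let $\mathcal M$ be the smallest Lie algebra that
contains the $Y_j$, $j\ge1$, and is stable under $[\,\cdot\,,Y_0]$. If
$\mathcal M$ spans the tangent space at every point, then the transition kernel
has a density that is smooth in $(t,x,y)$ for $t>0$, and every invariant
probability measure has a smooth density.

Here $Y_0$ is the first-order part of $L$. The algebra $\mathcal M$ contains
$\partial_{p_b}$ and
$\partial_{q_b}=[\partial_{p_b},Y_0]+\gamma_b\partial_{p_b}$ for $b=1,3$. Given
$x$, choose $b$ and $k\ge1$ with $w_b^{(k)}(q_2-q_b)\ne0$. Applying
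$[\partial_{q_b},\,\cdot\,]$ to $Y_0$ a total of $k$ times gives
\[
Y=(-1)^kw_b^{(k)}(\partial_{p_b}-\partial_{p_2})-u_b^{(k)}\partial_{p_b}
\in\mathcal M .
\]
At $x$, the field $Y$ has a non-zero $\partial_{p_2}$ component and no
$\partial_{q_2}$ component. The $\partial_{q_2}$ component of $[Y,Y_0]$ is
$[Y,Y_0]q_2=Yp_2\ne0$. These six fields therefore span the tangent space at $x$,
which proves the smoothness assertions. By Scheff\'e's lemma,
$x\mapsto P^t(x,B)$ is then continuous for every $t>0$ and every Borel set $B$.

\subsection{Irreducibility and petite sets}

Let $\tilde P^t$ be the kernel of \eqref{e:sde} with the parameters
\[
\tilde\tau_b=0,\qquad\tilde T_b=1,\qquad\tilde\gamma_b=\gamma_bT_b .
\]
The preceding subsection applies to $\tilde P^t$ as well. This is Langevin
dynamics in equilibrium at temperature $1$, so it preserves the Gibbs
probability measure $\nu\propto e^{-H}m$.

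The two equations have the same noise terms, and their drifts differ by a
locally bounded field in the noisy directions $\partial_{p_1},\partial_{p_3}$.
By Girsanov's theorem, the event $\{X_t\in B,\ \sup_{s\le t}|p(s)|<r\}$ has
positive probability for one process started at $x$ if and only if it does for
the other. Neither process explodes, so letting $r\to\infty$ shows that
$P^t(x,\cdot)$ and $\tilde P^t(x,\cdot)$ have the same null sets. It is thus
enough to show that $\tilde P^1$ is $m$-irreducible.

Let $m(B)>0$, and consider the closed set
\[
N=\{x:\tilde P^n(x,B)=0\text{ for all }n\ge1\}.
\]
The continuous function $f=\tilde P^1(\cdot,N)$ equals $1$ on $N$, by the
Chapman--Kolmogorov equation. Since $\int f\,\dd\nu=\nu(N)$, it vanishes almost
everywhere on the open set $\Omega\setminus N$, and hence everywhere on that
set. So $\ind_N=f$ is continuous, and since $\Omega$ is connected, $N$ is empty
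or equal to $\Omega$. The latter is excluded by
$\int\tilde P^1(x,B)\,\nu(\dd x)=\nu(B)>0$. This proves irreducibility.

Finally, choose $\delta>0$ and non-empty open sets $O_1,O_2$ with
$\varrho_1\ge\delta$ on $O_1\times O_2$. The function
$\sum_{n\ge1}2^{-n}P^n(\cdot,O_1)$ is continuous and positive, so on a given
compact set $K$ it is at least some $\varepsilon>0$. For $x\in K$ and every
Borel set $B$,
\[
\sum_{n\ge1}2^{-n}P^{n+1}(x,B)\ge\varepsilon\delta\,m(B\cap O_2).
\]
Hence $K$ is petite. This completes the proof of Proposition~\ref{p:irr}, and
with it that of Theorem~\ref{t:main}. \qed

\end{document}
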